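\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Ex}{Example}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\vard}[2]{\frac{\delta #1}{\delta #2}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Vir}{\mathrm{Vir}}

\begin{document}

\title{Quantum Toda systems with a higher integral of motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify quantum exponential interactions with a local integral of motion of higher spin, using symbols of local functionals in the Heisenberg vertex algebra. Outside a countable set of imaginary couplings, only finite and affine Dynkin diagrams and five isolated non-crystallographic systems can occur. As an application, we prove that the known list of integrable perturbations of the Virasoro algebra is complete for all central charges $c\notin(-\infty,1]$ and for all but countably many of the others.
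\end{abstract}


\maketitle
\tableofcontents

\section{Introduction}

A conformal field theory perturbed by a primary field may keep some of its conserved currents of higher spin. Zamolodchikov \cite{Z} gave an algebraic criterion for this, and showed by counting dimensions that the Virasoro primaries $\Phi_{1,3}$, $\Phi_{1,2}$ and $\Phi_{2,1}$ satisfy it. The field $\Phi_{1,5}$ was added later (see \cite{T}). In terms of a free boson, these perturbations are the two affine Toda theories of rank one. Feigin and Frenkel \cite{FF} constructed, at generic coupling, quantum integrals of motion for the Toda theories of finite and affine Dynkin diagrams.

It has long been expected that there are no other examples. Since the spin of an integral is not bounded in advance, a finite computation cannot decide this. In the classical theory, Zhiber and Shabat \cite{ZS} treated one field, and Shabat and Yamilov \cite{SY} treated exponential systems with a complete set of integrals. The quantum results known to us assume a current of a given low spin, as in \cite{KM,LS}. The classical limit gives no information at a fixed coupling.

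We study the problem in all spins and all ranks at once. Our starting point is the framework in which Wang \cite{W} quantizes the dispersionless KdV hierarchy: differential polynomials are states of the Heisenberg vertex algebra, and local functionals act by their zero modes. Wang uses this dictionary to construct commuting Hamiltonians, and we use it to obstruct them. If the terms of a quantum conservation law are ordered by the number of fields, its leading part is an identity between ordinary variational derivatives. This identity turns out to be very restrictive.

We now fix notation and state the results. Let $\h$ be a complex vector space of dimension $N\geq1$ with a non-degenerate symmetric form $(\,,)$. Let $\mathcal A$ be the ring of differential polynomials in the fields $u=u^{(0)},u^{(1)},\dots$, which depend linearly on $u\in\h$, and let $\mathcal F=\mathcal A/\partial\mathcal A$ be the space of local functionals. We give $u^{(k)}$ weight $k+1$, and say that $\int f$ has \emph{spin} $n$ if $f$ has weight $n+1$. Let $V$ be the Heisenberg vertex algebra, with $[u_{(k)},v_{(l)}]=k(u,v)\delta_{k+l,0}$ and translation operator $T$. As in \cite{W}, we identify
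\[
\mathcal A=V,\quad \partial=T,\quad \mathcal F=V/TV,\qquad u_1^{(k_1)}\cdots u_j^{(k_j)}=\prod_{i=1}^j k_i!\,(u_i)_{(-k_i-1)}\ket0 .
\]
For $\gamma\in\h$, let $V_\gamma$ be the Fock module generated by a vector $\ket\gamma$ with $u_{(k)}\ket\gamma=\delta_{k,0}(u,\gamma)\ket\gamma$ for $k\geq0$. The operator $T$ acts on it, and $T\ket\gamma=\gamma_{(-1)}\ket\gamma$. We call $F=\int f$ an \emph{integral for} $\gamma$ if
\begin{equation}\label{IM}
f_{(0)}\ket\gamma\in TV_\gamma ,
\end{equation}
that is, if $F$ commutes with the screening charge $\oint e^{\gamma\phi}$. The integrals of motion of the theory with potential $\sum_i e^{\alpha_i\phi}$ are the common integrals for $\alpha_1,\dots,\alpha_m$ \cite{FF}. In this normalization, real coupling (sinh-Gordon) means $(\alpha_i,\alpha_i)<0$, and imaginary coupling (sine-Gordon) means $(\alpha_i,\alpha_i)>0$.

Some integrals exist for a trivial reason. Let $\omega$ be half the sum of the squares of an orthonormal basis of $\h$, and put $L^\rho=\omega+\partial\rho$ for $\rho\in\h$. If
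\begin{equation}\label{adm}
(\rho,\alpha_i)=\tfrac12(\alpha_i,\alpha_i)-1,\qquad i=1,\dots,m,
\end{equation}
then every state in the vertex algebra generated by $L^\rho$ is the density of a common integral. We call these integrals \emph{conformal}. If \eqref{adm} has no solution, only $0$ is conformal.

We call $\alpha$ \emph{exceptional} if $(\alpha,\alpha)$ is a non-negative real number of degree at most two over $\mathbb Q$. A non-exceptional vector has the same integrals as its \emph{dual} $\alpha^*=-2\alpha/(\alpha,\alpha)$, see Lemma \ref{kernel}. We may therefore assume that $\alpha_j\notin\{\alpha_i,\alpha_i^*\}$ for $i\neq j$. We also assume that the $\alpha_i$ span $\h$, and that the graph joining $i$ and $j$ when $(\alpha_i,\alpha_j)\neq0$ is connected.

\begin{Th}\label{main}
Let $\alpha_1,\dots,\alpha_m$ be non-exceptional vectors satisfying these assumptions. Suppose that they have a common integral of some spin $n\geq2$ which is not conformal. Then, after some of the $\alpha_i$ are replaced by their duals, one of the following holds.
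\begin{enumerate}
\item We have $\alpha_i=\beta r_i$, where $\beta\in\mathbb C^\times$, the $r_i$ lie in a Euclidean real form of $\h$, and $\bigl(2(r_i,r_j)/(r_i,r_i)\bigr)$ is a Cartan matrix of finite type $(m=N)$ or of affine type $(m=N+1)$.
\item We have $m=N$ and $\alpha_i=a_ie_i$, where the $e_i$ are unit simple roots of type $H_3$, $H_4$ or $I_2(k)$ with $k\in\{5,8,12\}$. Put $\kappa=2\cos(\pi/k)$, with $k=5$ for $H_3$ and $H_4$, and $a=\sqrt{-2/(\kappa^2-1)}$. Then all $a_i=a$ in types $H_3$ and $H_4$, and $\{a_1,a_2\}=\{a,\kappa a\}$ in type $I_2(k)$.
\end{enumerate}
\end{Th}
\noindent
At real coupling no vector is exceptional. Thus a theory with real coupling, more exponentials than fields, and one non-conformal integral of higher spin is an affine Toda theory. For generic $\beta$ the converse in case (1), with the type $A_1$ omitted, is the result of \cite{FF}.

Next we turn to Zamolodchikov's criterion. For $t\in\mathbb C^\times$ put
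\[
c=13-6t-6t^{-1},\qquad h_{r,s}=\frac{(rt-s)^2-(t-1)^2}{4t}.
\]
Note that $c\in(-\infty,1]$ exactly when $t$ is real and positive. Let $\Vir_c$ be the universal Virasoro vertex algebra, and let $\mathcal L(c,h)$ be the irreducible module with highest weight vector $\Phi$. A \emph{conserved current of spin $n$} for $\Phi$ is a state $f\in\Vir_c\setminus T\Vir_c$ of weight $n+1$ with $f_{(0)}\Phi\in L_{-1}\mathcal L(c,h)$. This is the condition for conservation to first order in the perturbation.

\begin{Th}\label{vir}
Suppose that $\Phi$ has a conserved current of spin $n\geq2$. If $t$ is real and positive, assume also that it is not a root of a non-zero polynomial of degree at most two with integer coefficients of absolute value at most $(n+1)^3$. Then
\begin{equation}\label{list}
h\in\{0,\ 1,\ h_{1,2},\ h_{2,1},\ h_{1,3},\ h_{3,1},\ h_{1,5},\ h_{5,1}\}.
\end{equation}
\end{Th}
\noindent
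The weights $0$ and $1$ are trivial cases, in which every current is conserved. For minimal models we obtain a lower bound on the spin.

\begin{Cor}\label{minimal}
Let $t=p/p'$ with $p,p'\geq2$ coprime. If $h$ is not in the list \eqref{list}, then every conserved current of spin $n\geq2$ satisfies $(n+1)^3\geq\max(p,p')$. Hence, for each spin, only finitely many perturbed minimal models outside the list can have such a current.
\end{Cor}
\noindent
We do not exclude currents of larger spin in a fixed minimal model, and we do not prove that the systems in Theorem \ref{main}\,(2) have non-conformal integrals.

\subsection*{Organization of the paper}
Sect.\,\ref{S2} introduces the symbol of a functional and computes the leading part of \eqref{IM}. Sect.\,\ref{S3} studies the symmetry group of the symbol and proves the results above. Sect.\,\ref{S4} discusses related work and the remaining cases.

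\section{Heisenberg vertex algebra and symbols of integrals}\label{S2}

\subsection{Screening operators}
We refer to \cite{FBZ} for the basic theory of vertex algebras. Throughout this section, $\alpha$ is a vector with $(\alpha,\alpha)\neq0$. Write $\alpha=aJ$ with $(J,J)=1$, so that $\alpha^*=a^*J$ with $a^*=-2/a$. Choose an orthonormal basis $K_1,\dots,K_{N-1}$ of $J^\perp$, and put
\[
L=\tfrac12J^2+\tfrac12(a+a^*)\,\partial J .
\]
This is a Virasoro field of central charge $1-3(a+a^*)^2$. Let $W_\alpha$ be the vertex algebra generated by $L$ and the $K_i$. Clearly $W_\alpha=W_{\alpha^*}$. If $\gamma=bJ+\gamma^\perp$ with $\gamma^\perp\perp J$, then $\ket\gamma$ is primary for $L$, of weight
\[
\Delta(b)=\tfrac12b(b-a-a^*)=1+\tfrac12(b-a)(b-a^*).
\]
We say that $b$ is \emph{$n$-degenerate for $a$} if
\begin{equation}\label{deg}
-2b=Aa+Ba^*\quad\text{for some integers }A,B\geq0\text{ with }(A+1)(B+1)\leq n .
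\end{equation}
In that case $\Delta(b)=h_{A+1,B+1}$, with $t=a^2/2$. We shall use the following standard result on the rank one Fock module $\pi_b$.

\begin{Th}[\cite{TK,FFu}]\label{fock}
The natural map to $\pi_b$ from the Verma module of highest weight $\Delta(b)$ is bijective in all levels $\leq n$ if and only if $b$ is not $n$-degenerate for $a$. The Virasoro module contragredient to $\pi_b$ is $\pi_{a+a^*-b}$.
\end{Th}

We call $\alpha$ \emph{$n$-regular} if $a$ is not $n$-degenerate for itself. This means that $(\alpha,\alpha)\neq2B/(A+2)$ for all $A,B$ as in \eqref{deg}. A non-exceptional vector is $n$-regular for every $n$.

The \emph{degree} of a monomial in $\mathcal A$ is its number of factors. By Wick's formula (see \cite[Sect.\,2]{W}), a normally ordered product is the ordinary product plus terms with contractions, and each contraction lowers the degree by two. Let $\mathcal B$ be the ring of differential polynomials in $\Lambda,K_1,\dots,K_{N-1}$, graded by $\deg\Lambda^{(k)}=2$ and $\deg K_i^{(k)}=1$. The derivatives of $J^2$ are algebraically independent, so $\Lambda\mapsto\frac12J^2$ embeds $\mathcal B$ in $\mathcal A$. The right-nested normally ordered monomials in the derivatives of $L$ and the $K_i$, taken in a fixed order, span $W_\alpha$. Their components of top degree are the monomials of $\mathcal B$. Hence they form a basis, and the top component of any element of $W_\alpha$ lies in $\mathcal B$.

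The next lemma follows the argument of \cite{FF}.

\begin{Lem}\label{kernel}
A functional with a density in $W_\alpha$ is an integral for both $\alpha$ and $\alpha^*$. If $\alpha$ is $n$-regular, then every integral for $\alpha$ of spin $n\geq1$ has a density in $W_\alpha$.
\end{Lem}
\begin{proof}
The screening operator $Q\colon V\to V_\alpha$ is the zeroth mode of $\ket\alpha$. By skew-symmetry,
\[
Qf=\sum_{j\geq0}\frac{(-1)^{j+1}}{j!}T^j\bigl(f_{(j)}\ket\alpha\bigr).
\]
So $\int f$ is an integral for $\alpha$ exactly when $Qf\in TV_\alpha$. The operator $Q$ commutes with $T$, is a derivation of all products, and sends weight $k+1$ to level $k$. It kills the $K_i$, and it kills $L$ because $\Delta(a)=1$. Thus it kills $W_\alpha$ and commutes with the modes of $W_\alpha$. The same holds for $\alpha^*$, which gives the first statement.

We have $QJ=-a\ket\alpha$. If $\alpha$ is $n$-regular, Theorem \ref{fock} shows that $\ket\alpha$ generates $V_\alpha$ over $W_\alpha$ in levels $\leq n$. Hence $Q$ is onto in these levels. The dimension of its kernel in weight $n+1$ is then the coefficient of $q^{n+1}$ in $(1-q)\prod_{k\geq1}(1-q^k)^{-N}$. This series is the character of $W_\alpha$, so the kernel coincides with $W_\alpha$ in that weight. Finally, if $Qf=Tg$, we write $g=Qf_1$ and obtain $f-Tf_1\in W_\alpha$.
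\end{proof}

\begin{Ex}\label{kdv}
Regularity is needed in the lemma. Let $N=1$ and consider the Hamiltonian $\int J^3/6$ of the quantum dispersionless KdV hierarchy. We have
\[
(J^3/6)_{(0)}\ket b=\tfrac b2\bigl(J_{(-1)}^2+bJ_{(-2)}\bigr)\ket b,\qquad TJ_{(-1)}\ket b=\bigl(bJ_{(-1)}^2+J_{(-2)}\bigr)\ket b .
\]
So it is an integral for $b\neq0$ exactly when $b^2=1$. It has no density in $W_{\pm J}$, by Lemma \ref{symbol} below, since it is odd in $J$.
\end{Ex}

\subsection{The leading part of a conservation law}
Since $\partial$ preserves the degree, the space $\mathcal F$ is graded by degree. The \emph{symbol} $\sigma(F)$ of $F\neq0$ is its non-zero component of highest degree. For $v\in\h$, let $\delta/\delta v$ be the variational derivative in the direction $v$, so that $\frac{\delta}{\delta v}\int u=(u,v)$. A functional of positive weight is zero if all its variational derivatives are zero. For $P\in\mathcal B$, the chain rule gives
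\begin{equation}\label{chain}
\vard{}{J}\int P=J\,\vard P\Lambda .
\end{equation}

\begin{Lem}\label{symbol}
In positive weight we have $W_\alpha\cap TV=TW_\alpha$. If $F\neq0$ has spin $n\geq1$ and a density in $W_\alpha$, then it has a density in $W_\alpha$ whose top component $P\in\mathcal B$ satisfies $\sigma(F)=\int P$. In particular, $\sigma(F)$ is fixed by the reflection $s_\alpha$.
\end{Lem}
\begin{proof}
Let $f\in W_\alpha$ have top component $P$, and suppose that $\int P=0$ in $\mathcal F$. By \eqref{chain}, the variational derivatives of $P$ with respect to $\Lambda$ and the $K_i$ vanish. Hence $P\in\partial\mathcal B$, and we can lower the degree of $f$ by subtracting an element of $TW_\alpha$. Iterating this proves the first two statements. The last one holds because $s_\alpha$ fixes $J^2$ and the $K_i$.
\end{proof}

We identify $\mathfrak{so}(\h)$ with $\bigwedge^2\h$ by $(u\wedge v)x=(v,x)u-(u,x)v$. The following proposition is our main tool.

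\begin{Prop}\label{key}
Let $F\neq0$ have spin $n\geq2$ and a density in $W_\alpha$. Suppose that $F$ is an integral for $\gamma=bJ+\gamma^\perp$, where $b$ is not $n$-degenerate for $a$.
\begin{enumerate}
\item If $\gamma^\perp\neq0$, then $J\wedge\gamma^\perp$ annihilates $\sigma(F)$.
\item If $\gamma^\perp=0$, then $\gamma\in\{\alpha,\alpha^*\}$ or $\delta\sigma(F)/\delta J=0$.
\end{enumerate}
\end{Prop}
\begin{proof}
Condition \eqref{IM} only involves levels $\leq n$. By Theorem \ref{fock}, we may therefore replace $V_\gamma$ by the tensor product $\mathcal M$ of the Verma module of highest weight $\Delta=\Delta(b)$ and the Fock module of the $K_i$ with charge $\gamma^\perp$.

We first describe $\mathcal M/T\mathcal M$. Let $\mathcal U$ be the enveloping algebra of the Lie algebra spanned by $L_{-k-2}$ and $(K_i)_{(-k-1)}$ for $k\geq0$. By the Poincar\'e--Birkhoff--Witt theorem, $\mathcal M$ is a free $\mathcal U$-module with basis $L_{-1}^j\ket\gamma$, $j\geq0$. For $x\in\mathcal U$ we have
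\[
T\bigl(xL_{-1}^j\ket\gamma\bigr)=xL_{-1}^{j+1}\ket\gamma+(\nabla x)L_{-1}^j\ket\gamma,\qquad \nabla x=[T,x]+x\,\gamma^\perp_{(-1)} .
\]
Hence $xL_{-1}^j\ket\gamma\mapsto(-\nabla)^jx$ induces an isomorphism $\mathcal M/T\mathcal M\cong\mathcal U$. Filter $\mathcal U$ by giving degree $2$ to the modes of $L$ and degree $1$ to those of the $K_i$. The associated graded ring is $\mathcal B$, with $\Lambda^{(k)}=k!\,L_{-k-2}$ and $K_i^{(k)}=k!\,(K_i)_{(-k-1)}$. The operator $\nabla$ raises the degree by at most one, and its leading part is multiplication by $\gamma^\perp$. If $\gamma^\perp=0$, it preserves the filtration and induces $\partial$.

Choose a density $f$ as in Lemma \ref{symbol}, with top component $P$ of degree $d$, and expand it in nested normally ordered monomials. Split each generating field into its part regular at $z=0$, whose coefficients lie in $\mathcal U$, and its singular part. The field of a nested monomial is a sum of products in which all singular parts stand to the right of all regular parts. On $\ket\gamma$, the singular parts of $L(z)$ and $K_i(z)$ act as
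\[
\Delta z^{-2}+L_{-1}z^{-1}\qquad\text{and}\qquad (K_i,\gamma)z^{-1}.
\]
Consider a product with $j$ singular factors coming from $L$ and $k$ coming from the $K_i$. These factors send $\ket\gamma$ to a combination of the vectors $L_{-1}^{j'}\ket\gamma$ with $j'\leq j$. So the class of the product in $\mathcal U$ has degree at most $d-j-k$. If $\gamma^\perp=0$, the class vanishes for $k>0$ and has degree at most $d-2j$ for $k=0$. Products with $j=k=0$ have no residue. Monomials of $f$ of degree less than $d$ obey the same bounds with $d-1$ in place of $d$.

It follows that the leading part of the class of $f_{(0)}\ket\gamma$ comes from $P$ and from the products with $j+k=1$. Integrating by parts under the residue, we find that these products give
\[
\Bigl(\vard P{\gamma^\perp}+\Delta\,\partial\vard P\Lambda+\vard P\Lambda\,L_{-1}\Bigr)\ket\gamma ,
\]
where each of the three coefficients is correct up to terms of lower degree.

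Suppose that $\gamma^\perp\neq0$. The component of degree $d-1$ of \eqref{IM} reads
\[
\vard P{\gamma^\perp}-\gamma^\perp\vard P\Lambda=0 .
\]
Multiplying by $J$ and using \eqref{chain}, we obtain
\[
(J\wedge\gamma^\perp)\,\sigma(F)=\int\Bigl(J\vard{\sigma(F)}{\gamma^\perp}-\gamma^\perp\vard{\sigma(F)}{J}\Bigr)=0 .
\]
Suppose that $\gamma^\perp=0$. The component of degree $d-2$ of \eqref{IM} reads $(\Delta-1)\,\partial(\delta P/\delta\Lambda)=0$. If $\Delta=1$, then $b\in\{a,a^*\}$. Otherwise $\delta P/\delta\Lambda$ is a constant of weight $n-1>0$, so it vanishes, and \eqref{chain} gives the claim.
\end{proof}

\section{Classification of integrable exponential interactions}\label{S3}

\subsection{The symmetry group of the symbol}
Let $\alpha_1,\dots,\alpha_m$ be as in Theorem \ref{main}, and let $\Gamma$ be the group generated by the reflections $s_i=s_{\alpha_i}$. For a common integral $F\neq0$ of spin $n\geq2$, let $G(F)\subset O(\h)$ be the stabilizer of $\sigma(F)$. It is an algebraic group, and it contains $\Gamma$ by Lemmas \ref{kernel} and \ref{symbol}.

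The first lemma is a version of Steinberg's theorem on exterior powers of reflection representations. We include a direct proof.

\begin{Lem}\label{group}
The group $\Gamma$ acts irreducibly on $\h$. An algebraic subgroup of $O(\h)$ containing $\Gamma$ is either finite or equal to $O(\h)$.
\end{Lem}
\begin{proof}
A $\Gamma$-stable subspace contains every $\alpha_i$ to which it is not orthogonal. If it is non-zero, it therefore contains one $\alpha_i$, and by connectedness all of them.

Suppose that the subgroup has Lie algebra $\g\neq0$, and put $U_i=\{u\in\h:\alpha_i\wedge u\in\g\}$. For $X\in\g$, the element $X-s_iXs_i\in\g$ is a non-zero scalar times $\alpha_i\wedge X\alpha_i$. Hence $\g\alpha_i\subset U_i$. For $u,u'\perp\alpha_i$, the bracket of $\alpha_i\wedge u$ and $\alpha_i\wedge u'$ is $\pm(\alpha_i,\alpha_i)\,u\wedge u'$. Hence $\bigwedge^2U_i\subset\g$, and it follows that $U_k=U_i$ whenever $\alpha_k\in U_i$.

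We claim that $\alpha_j\in U_i$ if some $u\in U_i\cap\alpha_i^\perp$ has $(u,\alpha_j)\neq0$. The vector $u'=(\alpha_i\wedge u)\alpha_j$ lies in both $U_i$ and $U_j$, and $(u',\alpha_i)=(u,\alpha_j)(\alpha_i,\alpha_i)\neq0$. Since $\alpha_j\wedge u'\in\g$, the vector
\[
(\alpha_j\wedge u')\alpha_i=(u',\alpha_i)\alpha_j-(\alpha_j,\alpha_i)u'
\]
lies in $U_i$. This proves the claim.

Choose $i$ and a non-zero $u\in\g\alpha_i\subset U_i\cap\alpha_i^\perp$, and then $k$ with $(u,\alpha_k)\neq0$. By the claim, $\alpha_k\in U_i$, so $U_k=U_i=:U$. The hyperplanes $U\cap\alpha_i^\perp$ and $U\cap\alpha_k^\perp$ of $U$ are distinct, so they span $U$. Applying the claim to $i$ and to $k$, we see that $U$ contains every $\alpha_j$ to which it is not orthogonal. Thus $U=\h$ and $\g=\mathfrak{so}(\h)$. As the subgroup contains a reflection, it is $O(\h)$.
\end{proof}

\begin{Prop}\label{conf}
Let $N\geq2$, and let $F\neq0$ be a common integral of spin $n\geq2$ with $G(F)=O(\h)$. Then \eqref{adm} has a solution, and there is a conformal integral of spin $n$ with symbol $\sigma(F)$.
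\end{Prop}
\begin{proof}
Write $\sigma=\sigma(F)$, and let $d$ be its degree. We use the notation of Sect.\,\ref{S2} for $\alpha=\alpha_1$, so that $\sigma=\int P$ with $P\in\mathcal B$. By \eqref{chain}, $J$ divides $\delta\sigma/\delta J$. By invariance, $v$ divides $\delta\sigma/\delta v$ for every non-isotropic $v\in\h$. Taking $v=xJ+K_i$, we see that
\[
J\vard\sigma{K_i}-K_i\vard\sigma J=J\vard\sigma v-v\vard\sigma J
\]
is divisible by infinitely many non-proportional linear forms, so it vanishes. Hence $\delta P/\delta K_i=K_i\,\delta P/\delta\Lambda$. Now take $\omega=\Lambda+\frac12\sum K_i^2$ and the $K_i$ as generators of $\mathcal B$. In these variables, the variational derivatives of $P$ with respect to the $K_i$ vanish. Therefore $\sigma=\int p(\omega)$ for a differential polynomial $p$ in one variable.

Put $g=\delta p/\delta\omega$. It is non-zero of weight $n-1>0$, so $\partial g\neq0$. Consider the $O(\h)$-equivariant linear map
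\[
\mu\colon\h\to\mathcal F,\qquad \mu(\rho)=\int g\,\partial\rho .
\]
We have $\delta\mu(v)/\delta v\equiv-(v,v)\,\partial g$ modulo the ideal generated by $v$. If $\mu$ were zero, then $\partial g$ would be divisible by every non-isotropic $v$, which is impossible for $N\geq2$. So $\mu$ is injective. By complete reducibility, it has an equivariant left inverse $\nu$ on the space of functionals of spin $n$.

Let $p(L^\rho)$ denote a normally ordered lift of $p$. Contractions lower the degree by two, so the components of $\int p(L^\rho)$ of degrees $d$ and $d-1$ are $\sigma$ and $\mu(\rho)$. For $\rho_i=\frac12(\alpha_i+\alpha_i^*)$ we have $L^{\rho_i}\in W_{\alpha_i}$. Thus $F-\int p(L^{\rho_i})$ has degree less than $d$ and a density in $W_{\alpha_i}$. Let $F_{d-1}$ be the component of $F$ of degree $d-1$. By Lemma \ref{symbol}, $F_{d-1}-\mu(\rho_i)$ is fixed by $s_i$.

Put $\rho=\nu(F_{d-1})$. Then $\rho-\rho_i$ is fixed by $s_i$, that is, it is orthogonal to $\alpha_i$. This is \eqref{adm}, and it shows that $L^\rho\in W_{\alpha_i}$ for all $i$. The required integral is $\int p(L^\rho)$.
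\end{proof}

\subsection{Pairs of screening charges}
Proposition \ref{key} will be applied to two vectors and to their duals. For $\alpha=ae$ and $\gamma=be'$ with unit vectors $e,e'$, this leads to the relations
\begin{equation}\label{pair}
\kappa\begin{pmatrix}b\\ b^*\end{pmatrix}=M\begin{pmatrix}a\\ a^*\end{pmatrix},\qquad
\kappa\begin{pmatrix}a\\ a^*\end{pmatrix}=M'\begin{pmatrix}b\\ b^*\end{pmatrix},\qquad \kappa=-2(e,e'),
\end{equation}
where $M$ and $M'$ are matrices with non-negative integer entries. We first solve them for non-real $a$. Note that $\im a^*=2\im a/|a|^2$.

\begin{Lem}\label{edge}
Suppose that \eqref{pair} holds with $0<\kappa\leq2$ and $\im a>0$. Up to exchanging $a$ with $a^*$, $b$ with $b^*$, and $(a,a^*)$ with $(b,b^*)$, one of the following holds:
\begin{enumerate}
\item $\kappa^2\in\{1,2,3,4\}$ and $b=\kappa a$;
\item $\kappa=2$ and $b=a$;
\item $\kappa=2\cos(\pi/k)$ with $k\in\{5,8,12\}$, $b=\kappa a$ and $a^*=(\kappa^2-1)a$.
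\end{enumerate}
\end{Lem}
\begin{proof}
All four numbers $a,a^*,b,b^*$ have positive imaginary part, and we may assume that $\im a$ is the smallest. In the relation $\kappa a=Ab+Bb^*$ we then have $1\leq A+B\leq\kappa$.

Suppose that $A+B=2$, so that $\kappa=2$. If $AB=0$, we are in case (2). If $A=B=1$, then $\im b=\im b^*$, hence $b^*=-\bar b$ and $a$ is purely imaginary. By \eqref{pair}, so is $b$. Thus $b=b^*=a$, which is again case (2).

Suppose that $A+B=1$. We may assume that $b=\kappa a$, so that $b^*=a^*/\kappa$ and $\kappa\geq1$. If $\kappa^2$ is an integer, we are in case (1), so assume that it is not. Put $\xi=a^*/a$. The relations for $\kappa b$ and $\kappa a^*$ become
\[
\kappa^2=P+Q\xi,\qquad \kappa^2\xi=R\kappa^2+S\xi,\qquad P,Q,R,S\in\mathbb Z_{\geq0}.
\]
If one of $P,Q,R,S$ were zero, these would force $\kappa^2\in\mathbb Z$. So all four are positive and $\xi$ is real. From $\im b^*\geq\im a$ we get $\xi\geq\kappa$. Then $\kappa^2\geq P+Q\kappa$ and $\kappa<2$ give $P=Q=1$. Hence $\xi=\kappa^2-1<3$ and
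\[
\xi^2=(R+S-1)\xi+R .
\]
The bound on $\xi$ leaves only $(R,S)=(1,1),(1,2),(2,1)$. These give $\kappa^2=\frac12(3+\sqrt5)$, $2+\sqrt2$ and $2+\sqrt3$, which is case (3).
\end{proof}

For real $a$ we use a different observation. By \eqref{pair}, $(a,a^*)$ is an eigenvector of $M'M$ with eigenvalue $\kappa^2$. Unless $M'M$ is scalar, this is a non-trivial equation of degree at most two over $\mathbb Z$ for $a^2/2=-a/a^*$. If $M'M=\kappa^2\,\mathrm{Id}$ and $\kappa\neq0$, then the non-negativity of the entries forces $M$ and $M'$ to be both diagonal or both antidiagonal.

\subsection{Proofs of the main results}

\subsubsection{\textbf{Proof of Theorem \ref{main}}}
Among the non-conformal common integrals of spin $n$, choose $F$ of smallest degree. Then $G(F)$ is finite. This is clear for $N=1$. For $N\geq2$, Lemma \ref{group} would otherwise give $G(F)=O(\h)$, and by Proposition \ref{conf} we could lower the degree of $F$ by subtracting a conformal integral.

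Write $\alpha_i=a_ie_i$ with $(e_i,e_i)=1$, and put $\kappa_{ij}=-2(e_i,e_j)$. By Lemma \ref{kernel}, $F$ has a density in each $W_{\alpha_i}$ and is an integral for each $\alpha_j$ and $\alpha_j^*$. The subspace $\{v:\delta\sigma(F)/\delta v=0\}$ is proper and $\Gamma$-stable, so it is zero. Hence, for $i\neq j$, neither conclusion of Proposition \ref{key} can hold with $\alpha=\alpha_i$ and $\gamma\in\{\alpha_j,\alpha_j^*\}$. The components of $\alpha_j$ and $\alpha_j^*$ along $e_i$ are therefore $n$-degenerate for $a_i$. This means that \eqref{pair} holds for $a=a_i$, $b=a_j$ and $\kappa=\kappa_{ij}$.

The group $\Gamma\subset G(F)$ is finite. The trace of $s_is_j$ is $N-4+\kappa_{ij}^2$, and at most two of its eigenvalues differ from $1$. Since it has finite order and determinant $1$, we get $\kappa_{ij}\in[-2,2]$. So the $e_i$ span a real form of $\h$. The finite group $\Gamma$ preserves a positive definite form on it, and by Schur's lemma this form is proportional to $(\,,)$. Thus the real form is Euclidean.

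Suppose first that all $a_i$ are real. As the $\alpha_i$ are not exceptional, the matrices in \eqref{pair} are diagonal or antidiagonal whenever $\kappa_{ij}\neq0$. Accordingly, $a_j^2/a_i^2$ or $a_j^2a_i^2$ is rational. By connectedness, we can replace some $\alpha_i$ by their duals so that all $a_i^2/a_1^2$ are rational. An antidiagonal matrix would now give $a_1^4\in\mathbb Q$, which is excluded. So all the matrices are diagonal, and
\[
\frac{2(\alpha_i,\alpha_j)}{(\alpha_i,\alpha_i)}=-\frac{\kappa_{ij}a_j}{a_i}\in\mathbb Z_{\leq0},\qquad i\neq j.
\]
The Euclidean vectors $r_i=\alpha_i/a_1$ thus have an indecomposable generalized Cartan matrix with positive semidefinite symmetrization. Such a matrix is of finite or affine type \cite[Chap.\,4]{K}. Its rank is $N$, so we are in case (1).

Suppose next that some $a_i$ is not real. By \eqref{pair} and connectedness, no $a_i$ is real. Choose the signs of the $e_i$ so that all $\im a_i>0$. Taking imaginary parts in \eqref{pair} gives $\kappa_{ij}\geq0$ for $i\neq j$. By Lemma \ref{edge}, each non-zero $\kappa_{ij}$ equals $2\cos(\pi/k)$ with $k\in\{3,4,5,6,8,12,\infty\}$. So the Gram matrix of the $e_i$ belongs to a connected positive semidefinite Coxeter graph, and these graphs are listed in \cite[Sect.\,2.7]{H}.

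If one of the labels $5,8,12$ occurs, the graph is $H_3$, $H_4$ or $I_2(k)$. Lemma \ref{edge} then determines all the pairs $\{a_i,a_i^*\}$, and we are in case (2). Here we use that $\kappa a=a^*$ when $k=5$.

Otherwise the graph is a tree or a cycle with all labels equal to $3$. For the cycle, all the pairs $\{a_i,a_i^*\}$ coincide, and we choose the same member of each. For a tree, note that $b=\kappa a$ implies $b^*=a^*/\kappa$. So we can choose one member of each pair, moving along the tree, in such a way that every edge has $a_j/a_i=\kappa_{ij}^{\pm1}$, or else $\kappa_{ij}=2$ and $a_j=a_i$. In both situations the ratios $a_i/a_1$ are real and $\kappa_{ij}a_j/a_i\in\mathbb Z_{\geq0}$. As before, this gives case (1). \qed

\subsubsection{\textbf{Proof of Theorem \ref{vir}}}
Take $N=1$ and $a^2=2t$, with $\im a\geq0$. We identify $\Vir_c$ with $W_{aJ}$. Let $f$ be the conserved current and put $F=\int f$. By Lemma \ref{symbol}, $F\neq0$.

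Let $b$ and $b'=a+a^*-b$ be the roots of $\Delta(b)=h$. If both were $n$-degenerate for $a$, then adding the two relations \eqref{deg} would show that $t$ is a ratio of two positive integers not exceeding $2n$. This is excluded, so we may assume that $b'$ is not $n$-degenerate. By Theorem \ref{fock}, $\pi_b$ then agrees with the contragredient Verma module in levels $\leq n$. Hence the submodule generated by $\ket b$ agrees with $\mathcal L(c,h)$ in these levels, and $F$ is an integral for $bJ$.

If $b\in\{0,a,a^*\}$, then $h\in\{0,1\}$. Assume that this is not the case. Since $N=1$, we have $\delta\sigma(F)/\delta J\neq0$. So Proposition \ref{key}\,(2) gives
\[
-2b=Aa+Ba^*,\qquad (A,B)\neq(0,0),\qquad (A+1)(B+1)\leq n.
\]
We claim that $bJ$ is $n$-regular. Otherwise $b^2=2B_1/(A_1+2)$ with $A_1,B_1\geq0$ and $(A_1+1)(B_1+1)\leq n$. Then $b$ is real, so $a$ is real and $t>0$. Since $b^2=(At-B)^2/2t$, we obtain
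\[
(A_1+2)(At-B)^2-4B_1t=0 .
\]
This polynomial in $t$ is non-zero, and its coefficients are bounded by $(n+1)^3$. This contradicts the hypothesis.

By Lemma \ref{kernel}, $F$ has a density in $W_{bJ}$ and is an integral for each of $aJ$, $a^*J$, $bJ$ and $b^*J$. The pairs $\{a,a^*\}$ and $\{b,b^*\}$ are disjoint. Proposition \ref{key}\,(2) therefore gives \eqref{pair} for $a$ and $-b$, with $\kappa=2$ and with all entries of $M$ and $M'$ less than $n$.

If $a$ is not real, we apply Lemma \ref{edge}. If $a$ is real and $M'M\neq4\,\mathrm{Id}$, then a non-zero row of $M'M-4\,\mathrm{Id}$ gives a linear equation for $t$ with coefficients bounded by $2(n-1)^2+4\leq(n+1)^3$. This is excluded. So $M'M=4\,\mathrm{Id}$, and $M$ is diagonal or antidiagonal with non-zero entries dividing $4$. In either case,
\[
-2b\in\{a,\ 2a,\ 4a,\ a^*,\ 2a^*,\ 4a^*\}.
\]
These six values give the last six weights in \eqref{list}. \qed

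\subsubsection{\textbf{Proof of Corollary \ref{minimal}}}
A conserved current of the minimal model lifts to one in $\Vir_c$. If $p/p'$ is a root of a non-zero integer polynomial, then $p$ and $p'$ each divide a non-zero coefficient of it. So the hypothesis of Theorem \ref{vir} holds when $\max(p,p')>(n+1)^3$. The last statement follows because each minimal model has finitely many primary fields. \qed

\begin{Rem}
Some restriction on positive $t$ is necessary in Theorem \ref{vir}. For $t=p/p'$, the singular vector of weight $(p-1)(p'-1)$ in $\Vir_c$ acts by zero on every module of the Kac table. It is thus a conserved current in our sense for all of these weights, although it vanishes in the minimal model.
\end{Rem}

\section{Conclusion}\label{S4}

We have shown that a single non-conformal integral of higher spin forces the screening charges to form a Dynkin diagram, apart from five isolated systems and the exceptional couplings. The proof has a classical part and a quantum part. The classical part is the calculus of symbols, which the identification $\mathcal F=V/TV$ of \cite{W} makes available for quantum integrals. The quantum part is the duality $\alpha\leftrightarrow\alpha^*$, which together with the use of $V/TV$ for Toda theories goes back to Feigin and Frenkel \cite{FF}. Duality doubles the integrality conditions, and it is the doubled system \eqref{pair} that has so few solutions.

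Two earlier classifications are close in spirit. Kozlov and Treshchev \cite{KT} obtained Cartan-type conditions for mechanical systems with exponential interaction from the leading terms of a complete set of polynomial integrals. Litvinov and Spodyneiko \cite{LS} described systems of screening charges that commute with a current of spin three, including fermionic ones. Our results require one integral only, of arbitrary spin, and they hold at a fixed coupling. They do not cover fermionic screening charges, for which $(\alpha,\alpha)=1$. Example \ref{kdv} shows that Lemma \ref{kernel} fails for these, so a classification that includes the Toda theories of Lie superalgebras needs a further idea.

The systems in Theorem \ref{main}\,(2) do not seem to be an artefact of the method. They are linearly independent, so \eqref{adm} has a unique solution $\rho$. The central charge $N-12(\rho,\rho)$ equals
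\[
134+60\sqrt5\quad\text{for } I_2(5),\qquad 350+252\sqrt2\quad\text{for } I_2(8).
\]
Up to Galois conjugation, these are the irrational central charges at which $W$-algebras with generators of weights $(2,5)$ and $(2,8)$ were found by solving the Jacobi identities \cite{B,KW}. We have not proved that those algebras are the kernels of our screening operators. It would be interesting to do so, and to decide whether there are $W$-algebras of types $H_3$ and $H_4$ at the coupling singled out by the theorem.

\end{document}
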